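\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\QuasiNC}{\text{\rm quasi-}\mathsf{NC}}
\newcommand{\ocp}{\operatorname{ocp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\PM}{\textsc{PM}}
\newcommand{\SPM}{\textsc{Search-PM}}
\newcommand{\WPM}{\textsc{weight-PM}}
\newcommand{\cL}{\mathcal{L}}

\title{Perfect Matching is in NC for Graphs with\\ Few Disjoint Odd Cycles, and for Their Tree Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a perfect matching can be found in $\NC$ in every graph that has at most poly-logarithmically many node-disjoint odd cycles. Bipartite graphs are those with no odd cycle. The result extends to graphs that are glued in a tree-like way from such pieces, each with a bounded number of apex nodes. This covers all classes of bounded odd-cycle-packing treewidth, and the decomposition need not be given. Both results hold for minimum weight perfect matchings and maximum weight matchings with polynomially bounded weights.

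We obtain them by combining the recent $\NC$-algorithm for bipartite graphs with a repair step that works in every graph. The repair step rests on an outerplanar graph that describes how the tight odd cuts meet an alternating cycle.
\end{abstract}

\section{Introduction}

The perfect matching problem $\PM$ asks whether a graph has a perfect matching, and $\SPM$ asks to find one. Edmonds~\cite{Edm65a} solved both in polynomial time. Both are also in $\RNC$~\cite{Lov79,KUW86,MVV87}. Whether they are in $\NC$ is one of the oldest questions in parallel complexity.

Fenner, Gurjar and Thierauf~\cite{FGT16} proved that for bipartite graphs both problems are in $\QuasiNC^2$, with circuits of size $n^{O(\log n)}$. Svensson and Tarnawski~\cite{ST17} obtained quasi-polynomial size for all graphs. In 2026, Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} reached polynomial size for bipartite graphs, including the weighted search problem. Kopparty and Saraf~\cite{KS26} gave a more efficient form of their decision criterion. This method certifies Hall's condition, so in a non-bipartite graph it sees only fractional matchings.

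Polynomial size is also known for some sparse non-bipartite classes. These include planar and bounded genus graphs~\cite{AV20,San18}, one-crossing-minor-free graphs~\cite{EV21}, and graphs of bounded treewidth~\cite{BH98}. None of these classes contains all bipartite graphs.

In this work we weaken the hypothesis that the graph is bipartite. The \emph{odd cycle packing number} $\ocp(G)$ is the largest number of node-disjoint odd cycles in~$G$. In Section~\ref{sec:ocp} we find optimal matchings with circuits of polynomial size and depth
\[
 O\bigl(\ocp(G)\cdot \log^2 n\bigr)+\log^{O(1)} n .
\]
Hence the problem is in $\NC$ whenever $\ocp(G)$ is poly-logarithmic. Such graphs can be far from bipartite. There are graphs with $\ocp(G)=1$ in which $\Omega(\sqrt n)$ nodes are needed to hit all odd cycles~\cite{Ree99}.

In Section~\ref{sec:tree} we allow linearly many disjoint odd cycles, provided that they are spread over the bags of a suitable tree decomposition. The decompositions are of the kind that defines bipartite treewidth~\cite{JMST23} and odd-cycle-packing treewidth~\cite{CGMW25}. The resulting class contains all bipartite graphs, all graphs of bounded treewidth, and all graphs whose blocks have few disjoint odd cycles. The algorithm is not given the decomposition and does not compute it.

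We do not prove that perfect matching in general graphs is in $\NC$. For an arbitrary graph our depth bound is no better than linear in~$n$. For bipartite graphs we use~\cite{CGGRT26} as it stands and do not improve it.

We outline the main ideas. The bipartite algorithm gives an optimal half-integral matching. After deleting one node from each of its odd cycles, we obtain an optimal matching of the remaining graph. Starting from a fractional optimum in this way is classical~\cite{Bal65,DM86}.

It remains to put the deleted nodes back. Each one changes the optimum along an alternating path. In a bipartite graph, such a path can be found by repeated doubling, because its subpaths are again optimal. In a general graph this fails because of blossoms, see~\cite{GK96}. We close the path to a cycle, and join two edges of this cycle if they lie in a common odd cut of an optimal laminar dual solution. The resulting graph is outerplanar. Each part of it with a small boundary defines an optimal matching of the input graph with a constant number of nodes removed. There are only polynomially many such subproblems, and logarithmically many rounds solve the ones we need.

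Doubling over uniquely determined pieces is the idea behind~\cite{FGT16}. The balanced recursion is the standard one for trees and graphs of bounded treewidth~\cite{Ruz80,BH98}.

\section{Preliminaries}

\subsection{Matchings and Complexity}

Graphs are simple and undirected, and $n$ is the number of nodes. For a node set~$U$, let $\delta(U)$ be the set of edges with exactly one endpoint in~$U$.

Let $G$ have non-negative integer edge weights~$w$. We write $\nu(G)$ for the maximum weight of a matching in~$G$, and call a matching of this weight \emph{optimal}. For a node set~$S$ we write $\nu(S)=\nu(G[S])$. Weights are \emph{small} if they are bounded by a fixed polynomial in~$n$.

The problem $\WPM$ is to find a perfect matching of minimum weight. If all weights are at most~$W$, replace $w(e)$ by $nW+1-w(e)$. An optimal matching for the new weights has maximum size, and has minimum original weight among the matchings of that size. Thus $\PM$, $\SPM$ and $\WPM$ reduce to finding an optimal matching \emph{in the same graph}.

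All circuits are uniform and have bounded fan-in. We use that sums and comparisons of polynomially many integers are in $\NC^1$. We also use that connected components, and the order of the edges along a path or cycle, can be computed in~$\NC^2$.

\subsection{The Bipartite Case}

\begin{theorem}[\cite{CGGRT26}]\label{thm:bip}
There is a constant $a\ge 2$ such that a maximum weight perfect matching in a bipartite graph with small weights can be found in~$\NC^a$.
\end{theorem}

By padding to a balanced complete bipartite graph with edges of weight~$0$, the same holds for optimal matchings. We fix the constant~$a$ for the rest of the paper.

\subsection{Odd Cuts and Separators}

A family of sets is \emph{laminar} if any two members are disjoint or nested. The next lemma is complementary slackness for Edmonds' description of the perfect matching polytope, with a laminar optimal dual solution.

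\begin{lemma}[\cite{Edm65b}, see {\cite[Chapters 25 and 26]{Sch03}}]\label{lem:dual}
Let $G$ be a graph with a perfect matching and real edge weights~$w$. There is a laminar family~$\cL$ of odd node sets that contains all singletons, and there are numbers $z_U$ for $U\in\cL$, with $z_U>0$ if $|U|>1$, such that
\begin{equation}\label{eq:dual}
 w(e)\ \ge \sum_{U\in\cL:\ e\in\delta(U)} z_U \qquad\text{for every edge } e .
\end{equation}
Every minimum weight perfect matching satisfies~\eqref{eq:dual} with equality on all its edges, and has exactly one edge in $\delta(U)$ for each $U\in\cL$.
\end{lemma}

Outerplanar graphs have treewidth at most~$2$. Hence they have small balanced separators.

\begin{lemma}[see {\cite[Chapter 7]{CFK15}}]\label{lem:sep}
Let $\Gamma$ be an outerplanar graph and $Q$ a set of its nodes. The nodes of~$\Gamma$ can be partitioned into $A_1,X,A_2$ such that $|X|\le 3$, no edge joins $A_1$ and~$A_2$, and $|A_i\cap Q|\le \frac23|Q|$ for $i=1,2$.
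\end{lemma}

\section{Graphs with Few Disjoint Odd Cycles}\label{sec:ocp}

In this section we prove our first result.

\begin{theorem}\label{thm:ocp}
For graphs with small weights and $\ocp(G)\le k$, an optimal matching can be found by circuits of size $n^{O(1)}$ and depth $O(\log^a n+k\log^2 n)$. The exponent of the size does not depend on~$k$.

In particular, $\PM$, $\SPM$ and $\WPM$ with small weights are in $\NC$ for graphs with $\ocp(G)\le\log^{O(1)}n$.
\end{theorem}

The tool is the following repair step. It makes no assumption on the graph and allows large weights.

\begin{lemma}\label{lem:two}
Let $K$ be a complete graph on an even number~$n$ of nodes, with integer weights of $n^{O(1)}$ bits. Let $s,t$ be two nodes. Given a minimum weight perfect matching~$M$ of $K-s-t$, a minimum weight perfect matching of~$K$ can be found in~$\NC^2$.
\end{lemma}

We prove it in the next two subsections. First we remove ties. Number the edges $e_1,\dots,e_m$ so that the edges of~$M$ come first, and replace $w(e_i)$ by
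\[
 2^{m+1}w(e_i)+2^i .
\]
Now different edge sets have different weights. A matching that is minimum for the new weights is minimum for the old ones. The matching~$M$ is still minimum in $K-s-t$, because the term $2^i$ of any edge outside~$M$ exceeds the sum of these terms over~$M$.

From now on, $w$ denotes the new weights. Let $M^*$ be the unique minimum weight perfect matching of~$K$.

\subsection{The Conflict Graph}\label{sec:conflict}

The objects in this subsection are used only in the analysis. Assume that $M^*\ne M\cup\{st\}$. Then $st\notin M^*$, since otherwise $M^*\setminus\{st\}$ would be equal to~$M$.

The symmetric difference of $M^*$ and $M\cup\{st\}$ is a single cycle~$C$, which contains~$st$. Indeed, suppose it contains a cycle that avoids~$st$. The two alternating halves of that cycle have different weights, so exchanging them would improve $M$ or~$M^*$.

Define $\tilde w$ by lowering the weight of $st$ to $w(M^*)-w(M)$ and keeping all other weights. Then $\tilde w\le w$, and both $M^*$ and $M\cup\{st\}$ are minimum weight perfect matchings for~$\tilde w$. Let $\cL$ and~$z$ be given by Lemma~\ref{lem:dual} for~$\tilde w$.

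The \emph{conflict graph}~$\Gamma$ has the edges of~$C$ as its nodes. Two of them are adjacent if both lie in $\delta(U)$ for some $U\in\cL$. Consecutive edges of~$C$ are adjacent, because $\cL$ contains the singletons.

\begin{lemma}\label{lem:outer}
The graph $\Gamma$ is outerplanar.
\end{lemma}

\begin{proof}
Let $U\in\cL$. Each of the two perfect matchings has exactly one edge in~$\delta(U)$, and a cycle meets a cut in an even number of edges. So $C$ has zero or two edges in~$\delta(U)$. In the second case, the nodes of~$C$ in~$U$ form an arc of~$C$.

Draw $C$ as a circle, put each node of~$\Gamma$ at the midpoint of its edge, and draw the edges of~$\Gamma$ as chords. Suppose that the chords of $U$ and~$U'$ cross. Then their arcs intersect and neither contains the other. This is impossible because $\cL$ is laminar.
\end{proof}

Let $Y$ be a set of edges of~$C$ with $st\notin Y$. Let $\partial Y$ be the set of nodes of~$\Gamma$ outside~$Y$ that have a neighbor in~$Y$. Define
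\[
 N_Y=(M^*\cap Y)\ \cup\ \bigl(M\setminus(Y\cup\partial Y)\bigr).
\]
In words, we take $M^*$ inside~$Y$, nothing on the boundary, and $M$ elsewhere. We have $N_\emptyset=M$, and $N_Y=M^*$ for $Y=C\setminus\{st\}$.

\begin{lemma}\label{lem:piece}
The set $N_Y$ is a matching that misses at most $2|\partial Y|+2$ nodes of~$K$. Among all matchings that cover exactly the same nodes, $N_Y$ has minimum weight.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:atmostone}
 |N_Y\cap\delta(U)|\le 1\qquad\text{for all }U\in\cL .
\end{equation}
Each of $M$ and $M^*$ has at most one edge in~$\delta(U)$. So two edges of $N_Y$ in~$\delta(U)$ would be an edge $e\in M^*\cap Y$ and an edge $f\in M\setminus M^*$ outside $Y\cup\partial Y$. But then $f$ lies on~$C$ and is adjacent to~$e$ in~$\Gamma$. Hence $f\in Y\cup\partial Y$, a contradiction. This proves~\eqref{eq:atmostone}. Applied to singletons, it says that $N_Y$ is a matching.

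A node outside~$C$ is covered by its edge in~$M$. Let $v\ne s,t$ be a node of~$C$ that is not an endpoint of an edge in~$\partial Y$. Its two edges on~$C$ are adjacent in~$\Gamma$ and neither is in~$\partial Y$. So both are in~$Y$, or both are outside $Y\cup\partial Y$. In either case $N_Y$ covers~$v$. This gives the bound on the missed nodes.

Let $N$ be a matching that covers the same node set~$S$ as~$N_Y$. For a singleton~$U$, the two matchings have equally many edges in~$\delta(U)$. For any $U\in\cL$, both $|N\cap\delta(U)|$ and $|N_Y\cap\delta(U)|$ have the parity of $|U\cap S|$. By~\eqref{eq:atmostone}, the first number is at least the second. Since $z_U>0$ for $|U|>1$, we get
\[
 w(N)\ \ge\ \tilde w(N)\ \ge\ \sum_{U\in\cL} z_U\,|N\cap\delta(U)|\ \ge\ \sum_{U\in\cL} z_U\,|N_Y\cap\delta(U)|\ =\ \tilde w(N_Y)\ =\ w(N_Y).
\]
The two equalities hold because $N_Y\subseteq M\cup M^*$. All these edges satisfy~\eqref{eq:dual} with equality, and $st$ is not among them.
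\end{proof}

We call $Y$ \emph{narrow} if $|\partial Y|\le 15$. The set $C\setminus\{st\}$ is narrow.

\begin{lemma}\label{lem:split}
Let $Y$ be narrow. There are narrow sets $Y_1,\dots,Y_4\subseteq Y$, each of size at most $\frac23|Y|$, and a set $F$ of at most $24$ edges of~$K$, such that
\[
 N_Y=M\sd N_{Y_1}\sd N_{Y_2}\sd N_{Y_3}\sd N_{Y_4}\sd F .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep} to $\Gamma[Y]$ with $Q=Y$. After removing at most three nodes we get two non-adjacent sets. Each has size at most $\frac23|Y|$ and a boundary of size at most~$18$.

Let $Y'$ be one of these two sets. Apply Lemma~\ref{lem:sep} to $\Gamma[Y'\cup\partial Y']$ with $Q=\partial Y'$, and let $A_1,X,A_2$ be the partition. Then
\[
 \partial(A_i\cap Y')\ \subseteq\ X\cup(A_i\cap\partial Y'),
\]
and the right side has at most $3+12=15$ elements.

In total, we have partitioned $Y$ into four pairwise non-adjacent narrow sets $Y_1,\dots,Y_4$ and a remainder~$R$ with $|R|\le 9$. We have $\partial Y_j\subseteq R\cup\partial Y$ for each~$j$.

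Every edge of~$Y$ belongs to exactly one of $M$ and~$M^*$. Therefore
\[
 N_Y\sd M=Y\cup(M\cap\partial Y),
\]
and the same identity holds for each~$Y_j$. Outside $R\cup\partial Y$, the set $N_Y\sd M$ thus agrees with the symmetric difference of the four sets $N_{Y_j}\sd M$. Let $F\subseteq R\cup\partial Y$ be the set where they differ. Then $|F|\le 24$. The four copies of~$M$ cancel, which gives the formula.
\end{proof}

\subsection{Putting Nodes Back}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
We keep a table with one entry for each node set~$Z$ of size at most~$32$. The entry is either undefined or a perfect matching of $K-Z$. Initially the entry for $\{s,t\}$ is~$M$, the entry for~$\emptyset$ is $M\cup\{st\}$, and all others are undefined.

In one round we form in parallel all edge sets
\[
 M\sd N_1\sd N_2\sd N_3\sd N_4\sd F ,
\]
where $N_1,\dots,N_4$ are defined entries, not necessarily distinct, and $F$ is a set of at most $24$ edges. We discard the sets that are not matchings. For each~$Z$, the new entry is the lightest among the old entry and the new matchings that miss exactly~$Z$.

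There are polynomially many candidates, so a round is in~$\NC^1$. Since there are no ties, an entry never changes once it is the minimum weight perfect matching of $K-Z$.

If $M^*=M\cup\{st\}$, the entry for~$\emptyset$ is correct from the start. Otherwise we claim that after $r$ rounds the table contains $N_Y$ for every narrow set~$Y$ with $|Y|<(3/2)^r$. For $r=0$ this concerns only $N_\emptyset=M$.

Let $r>0$. By Lemma~\ref{lem:split} and induction, $N_Y$ is one of the candidates in round~$r$. By Lemma~\ref{lem:piece}, it misses a set~$Z$ of at most $32$ nodes and is the minimum weight perfect matching of $K-Z$. So it becomes the entry for~$Z$, which proves the claim.

Taking $Y=C\setminus\{st\}$, we see that after $O(\log n)$ rounds the entry for~$\emptyset$ is~$M^*$.
\end{proof}

\begin{corollary}\label{cor:add}
Let $G$ be a graph with small weights and $X$ a set of nodes. Given an optimal matching of $G-X$, an optimal matching of~$G$ can be found in size $n^{O(1)}$ and depth $O(|X|\log^2 n)$.
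\end{corollary}

\begin{proof}
We add the nodes one at a time, so let $X=\{s\}$. Add an isolated node~$t$ to~$G$, and a second isolated node if this is needed to make the number of nodes even. Let $K$ be the complete graph on these nodes. Give weight $-w(e)$ to each edge~$e$ of~$G$, and weight~$0$ to all other pairs.

The minimum weight of a perfect matching is $-\nu(G)$ in~$K$, and $-\nu(G-s)$ in $K-s-t$. Pair up the nodes of $K-s-t$ that the given matching misses, in any way. This gives a minimum weight perfect matching of $K-s-t$. Apply Lemma~\ref{lem:two} and keep the edges that belong to~$G$.
\end{proof}

\subsection{Starting from a Fractional Optimum}

A \emph{fractional matching} is a vector $x\ge0$ on the edges with $\sum_{e\in\delta(v)}x_e\le1$ for all nodes~$v$.

\begin{lemma}\label{lem:frac}
For a graph $G$ with small weights, one can find in $\NC^a$ a node set~$X$ with $|X|\le\ocp(G)$ and an optimal matching of $G-X$.
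\end{lemma}

\begin{proof}
The bipartite double cover of~$G$ has nodes $v',v''$ for each node~$v$. For each edge~$uv$ it has the edges $u'v''$ and $v'u''$, both of weight $w(uv)$. Compute an optimal matching of the cover by Theorem~\ref{thm:bip}. Let $x_{uv}$ be half the number of copies of~$uv$ in it.

Then $x$ is a fractional matching of maximum weight in~$G$. Indeed, every fractional matching of~$G$ lifts to one of twice the weight in the cover, and the fractional matching polytope of a bipartite graph is integral.

The edges with $x_e=\frac12$ form node-disjoint paths and cycles, which do not touch the edges with $x_e=1$. On a path or an even cycle, $x$ is the average of the two alternating matchings. Substituting either of them keeps $x$ feasible, and so both substitutions keep it optimal. We make such a substitution on every path and every even cycle.

Now the half-integral edges form node-disjoint odd cycles. Let $X$ contain one node of each. Then $|X|\le\ocp(G)$. Let $M$ consist of the edges with $x_e=1$, together with the perfect matchings of the paths that remain of these cycles in $G-X$.

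By linear programming duality, there are numbers $y_v\ge0$ with $y_u+y_v\ge w(uv)$ for all edges. Equality holds whenever $x_{uv}>0$, and $y_v>0$ only if $\sum_{e\in\delta(v)}x_e=1$. So $M$ uses only edges where equality holds, and it covers every node outside~$X$ with $y_v>0$. Hence
\[
 w(M)=\sum_{v\notin X}y_v .
\]
This sum is an upper bound on the weight of every matching in $G-X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocp}]
Apply Lemma~\ref{lem:frac}. If $|X|>k$, report failure. This cannot happen when $\ocp(G)\le k$. Otherwise apply Corollary~\ref{cor:add}.
\end{proof}

Note that the algorithm never has to compute $\ocp(G)$. On \emph{every} input, it either reports failure or returns an optimal matching. This is what we use in the next section.

\section{Tree Sums}\label{sec:tree}

A \emph{tree decomposition} of~$G$ is a tree~$T$ with a node set $B_t$, called a bag, for each $t\in T$. Every node and every edge of~$G$ lies in some bag, and the bags that contain a given node form a subtree.

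We call it a \emph{$(c,k)$-decomposition} if each bag has an \emph{apex set} $A_t\subseteq B_t$ such that
\begin{enumerate}
\item $|A_t|\le c$,
\item $\ocp(G[B_t\setminus A_t])\le k$, and
\item $|(B_t\cap B_{t'})\setminus A_t|\le1$ for every neighbor $t'$ of~$t$.
\end{enumerate}
For $k=0$ this is the type of decomposition behind bipartite treewidth~\cite{JMST23}. For constant $c$ and~$k$ it is the one behind odd-cycle-packing treewidth~\cite{CGMW25}. A single bag gives the graphs of Theorem~\ref{thm:ocp}. Taking $A_t=B_t$ gives the graphs of treewidth less than~$c$.

\begin{theorem}\label{thm:tree}
Let $c$ be a constant. For graphs with small weights that have a $(c,k)$-decomposition, an optimal matching can be found by circuits of size $n^{O(1)}$ and depth $O(\log^{a+1}n+k\log^3n)$. The decomposition is not part of the input.

In particular, $\PM$, $\SPM$ and $\WPM$ with small weights are in $\NC$ for these graphs when $k\le\log^{O(1)}n$.
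\end{theorem}

\subsection{Pieces and Branches}

A \emph{piece} is a node set~$H$ such that $G[H]$ is connected and at most $4c+3$ nodes outside~$H$ have a neighbor in~$H$. A piece is a component of $G-Z$ for some set~$Z$ with $|Z|\le4c+3$. So there are $n^{O(c)}$ pieces, and they can be listed in~$\NC^2$.

A piece is \emph{solved} once we have stored an optimal matching for it. Initially no piece is solved. There are two ways in which we try to solve a piece~$H$.

\paragraph{Apex step.}
Choose $X\subseteq H$ with $|X|\le c$. If all components of $G[H\setminus X]$ are solved pieces, the union of their matchings is optimal for $H\setminus X$. We then solve~$H$ by Corollary~\ref{cor:add}.

\paragraph{Core step.}
Choose a root $\rho\in H$. A \emph{branch} is a component~$P$ of $G[H]-v$, for some $v\in H$, that does not contain~$\rho$. The node~$v$ is the only node of $H\setminus P$ with a neighbor in~$P$, and we denote it by~$v_P$.

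In a depth-first search tree of $G[H]$ rooted at~$\rho$, the branch~$P$ is the set of descendants of a child of~$v_P$. Hence any two branches are nested or disjoint, and a branch that contains $v_P$ also contains~$P$. The search tree is needed only for this observation.

Let $\mathcal P$ be the set of inclusion-wise maximal branches among those that are solved pieces. Call the rest of~$H$ the \emph{core}. The members of~$\mathcal P$ are pairwise disjoint and non-adjacent, and each~$v_P$ lies in the core.

For each $P\in\mathcal P$, compute an optimal matching of $P\cup\{v_P\}$ by Corollary~\ref{cor:add}. Let $G'$ be the graph induced by the core, with one new leaf for each $P\in\mathcal P$. The leaf is joined to~$v_P$ by an edge of weight
\[
 \nu(P\cup\{v_P\})-\nu(P).
\]
This weight lies between~$0$ and the largest weight in~$G$. Run the algorithm of Theorem~\ref{thm:ocp} on~$G'$ with parameter~$k$. If it reports failure, the step fails.

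Otherwise, keep the core edges of the matching that it returns. For each $P\in\mathcal P$, add the optimal matching of $P\cup\{v_P\}$ if the leaf of~$P$ is matched, and that of~$P$ if it is not.

\begin{lemma}\label{lem:core}
If the core step does not fail, it returns an optimal matching of $G[H]$. It does not fail if the core has at most $k$ node-disjoint odd cycles.
\end{lemma}

\begin{proof}
The step returns a matching of weight $\nu(G')+\sum_{P\in\mathcal P}\nu(P)$. Conversely, take any matching of $G[H]$. Its edges that touch~$P$ have total weight at most $\nu(P\cup\{v_P\})$ if $v_P$ is matched into~$P$, and at most $\nu(P)$ otherwise. In the first case select the leaf edge of~$P$. The selected edges and the core edges of the matching form a matching of~$G'$. So
\[
 \nu(H)\le\nu(G')+\sum_{P\in\mathcal P}\nu(P).
\]
The second statement holds because leaves lie on no cycle.
\end{proof}

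In one \emph{round} we try, in parallel, both steps for all unsolved pieces and all choices of $X$ and~$\rho$. For each piece we store the result of the first attempt that succeeds, if there is one. Every stored matching is optimal. A round has polynomial size and depth $O(\log^a n+k\log^2n)$.

It remains to show that $O(\log n)$ rounds solve all components of~$G$.

\subsection{Bounding the Number of Rounds}

Fix a $(c,k)$-decomposition. We may assume that $T$ has at most $n$ nodes. To see this, suppose that $B_t\subseteq B_{t'}$ for adjacent $t$ and~$t'$. Contract $t$ into~$t'$ and keep $B_{t'}$ and~$A_{t'}$. For every other neighbor $t''$ of~$t$, we have
\[
 B_{t''}\cap B_{t'}=B_{t''}\cap B_t\subseteq B_t\cap B_{t'} ,
\]
so condition~3 still holds at both ends of the new tree edge. When no such contraction is possible, there are at most $n$ bags.

For a subtree~$S$ of~$T$, let $V_S$ be the set of nodes of~$G$ that occur only in bags of~$S$. A \emph{boundary edge} of~$S$ is an edge of~$T$ with exactly one endpoint in~$S$.

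A node outside $V_S$ with a neighbor in~$V_S$ lies in $B_t\cap B_{t'}$ for some boundary edge~$tt'$. Each such intersection has at most $c+1$ nodes. So if $S$ has at most three boundary edges, every component of $G[V_S]$ is a piece, with at most $3c+3$ outside neighbors. We say that $S$ is \emph{done} when all these components are solved.

\begin{lemma}\label{lem:progress}
Let $S$ be a subtree with at most three boundary edges, and let $t\in S$. If every component of $S-t$ is done, then $S$ is done after two more rounds.
\end{lemma}

\begin{proof}
The set $V_S\setminus B_t$ is the disjoint union of the sets $V_{S'}$, where $S'$ ranges over the components of $S-t$. No edge of~$G$ joins two of these sets.

Let $H$ be a component of $G[V_S]$. Every component~$P$ of $G[H\setminus B_t]$ is a component of some $G[V_{S'}]$, and is therefore solved. Let $t'$ be the neighbor of~$t$ in this subtree~$S'$. The neighbors of~$P$ in~$B_t$ lie in $B_t\cap B_{t'}$. By condition~3, at most one of them is outside~$A_t$.

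Let $H'$ be a component of $G[H\setminus A_t]$. It has at most $(3c+3)+c$ outside neighbors, so it is a piece. If $H'$ is disjoint from~$B_t$, it is one of the sets~$P$ above and is already solved.

Otherwise, consider the core step for~$H'$ with a root in $H'\cap B_t$. Each component of $G[H'\setminus B_t]$ is one of the sets~$P$, and exactly one node of $H'\setminus P$ is adjacent to it. So it is a solved branch. The core is therefore contained in $B_t\setminus A_t$. By condition~2 and Lemma~\ref{lem:core}, the step succeeds.

Thus all components of $G[H\setminus A_t]$ are solved after one round. In the next round, the apex step with $X=H\cap A_t$ solves~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We split $T$ recursively, starting with $S=T$.

If $S$ has at most two boundary edges, choose a node~$t$ such that every component of $S-t$ has at most $|S|/2$ nodes. Each component has at most three boundary edges.

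If $S$ has three boundary edges, consider their three endpoints in~$S$. Choose as~$t$ the node common to the three paths between them. Each component of $S-t$ meets at most one of the old boundary edges, so it has at most two boundary edges.

The size of the subtree at least halves in any two consecutive levels, so the recursion has depth $O(\log n)$. When $S=\{t\}$, the hypothesis of Lemma~\ref{lem:progress} is vacuous. By induction, $T$ is done after $O(\log n)$ rounds. Since $V_T$ is the set of all nodes, every component of~$G$ is then solved. The union of their matchings is an optimal matching of~$G$.
\end{proof}

\section{Extensions and related problems}

\subsection{Bounded Subdeterminants}

A graph is bipartite exactly when its node-edge incidence matrix is totally unimodular. In general, the largest absolute value of a subdeterminant of this matrix is $2^{\ocp(G)}$~\cite{GKS95}. Integer programs with bounded subdeterminants and two non-zero entries per row or column are studied in~\cite{FJWY21}. In these terms, Theorem~\ref{thm:ocp} reads as follows.

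\begin{corollary}
$\WPM$ with small weights is in $\NC$ for graphs whose incidence matrix has quasi-polynomially bounded subdeterminants.
\end{corollary}

\subsection{Long Odd Cycles}

If every odd cycle has length at least~$g$, then $\ocp(G)\le n/g$. Also, the tree of blocks of a graph gives a $(0,k)$-decomposition, where $k$ is the largest odd cycle packing number of a block. Theorem~\ref{thm:tree} therefore gives the next statement.

\begin{corollary}
$\WPM$ with small weights is in $\NC$ for graphs in which every odd cycle contains at least a $1/\log^{O(1)}n$ fraction of the nodes of its block.
\end{corollary}

\section*{Discussion}

The main open question is still whether perfect matching in general graphs is in~$\NC$. Our algorithm spends $O(\log^2 n)$ depth on each odd cycle of the fractional optimum. To settle the question, it would be enough to remove a $1/\log^{O(1)}n$ fraction of the defects of a non-maximum matching in poly-logarithmic depth.

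The argument of Section~\ref{sec:conflict} does not achieve this. It needs one dual solution that is tight for both the old and the new matching. We get one by adjusting the weight of the single edge~$st$. When many augmenting paths compete for the same nodes, such a common dual solution need not exist.

A more restricted goal is to treat all graphs that exclude a fixed odd minor. Their tree decompositions have nearly bipartite bags, which are the kind handled in Section~\ref{sec:tree}, and bags that are nearly embeddable in a surface. We do not handle the second kind.

\end{document}
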